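\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fD}{\mathcal{D}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fX}{\mathcal{X}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fJ}{\mathcal{J}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Bit}{\mathrm{Bit}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\tv}[1]{[\![#1]\!]}

\begin{document}

\title{Promise CSPs, the Axiom of Choice, and Loop Polymorphisms}
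\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Promise CSP, Ultrafilter Lemma, compactness, graph coloring, loop condition}
\subjclass[2020]{Primary 03E25, Secondary 05C15, 68Q17}

\begin{abstract}
For finite structures $\fD\to\fE$, the principle $K_{\fD,\fE}$ says that a structure maps homomorphically to $\fE$ whenever all its finite substructures map to $\fD$. K\'atay, T\'oth and Vidny\'anszky determined when $K_{\fD,\fD}$ is equivalent to the Ultrafilter Lemma (UL) over ZF. We strengthen both halves of their theorem.

First, $K_{\fD,\fE}$ implies UL as soon as the polymorphisms of $(\fD,\fE)$ violate the loop identity of some aperiodic digraph, such as the Siggers identity. This gives a complete dichotomy for pairs of graphs. In particular, for every $n\geq3$, UL is equivalent to the statement that a graph whose finite subgraphs are $3$-colorable is $n$-colorable. This solves a problem of Tardif; the case $n\leq5$ is due to Bodor. Second, we build a model of ZF without UL in which $K_{\fD,\fE}$ holds for all pairs satisfying a multidimensional form of these identities, including all pairs solved by the BLP+AIP algorithm.

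For arbitrary pairs, we show that the criterion by cyclic polymorphisms fails in both directions, and that no decidable criterion can replace it.
\end{abstract}

\maketitle

\section{Introduction}

All structures below are relational and have finite signature. A \emph{template} is a pair $(\fD,\fE)$ of finite nonempty structures of the same signature for which there is a homomorphism $\fD\to\fE$. A structure $\fX$ of this signature is \emph{finitely solvable} if each of its finite substructures maps homomorphically to $\fD$. We study the statement
\[
K_{\fD,\fE}:\quad\text{every finitely solvable structure maps homomorphically to }\fE,
\]
and write $K_\fD$ for $K_{\fD,\fD}$. All these statements follow from the Ultrafilter Lemma (UL). The question is which of them imply it.

Let $(*)_\fD$ say that $\fD$ has cyclic polymorphisms of all prime arities greater than $|D|$. Our starting point is the following dichotomy.

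\begin{theorem}[K\'atay, T\'oth, Vidny\'anszky \cite{KTV}]\label{t:ktv}
Over ZF, $K_\fD$ is equivalent to UL whenever $(*)_\fD$ fails. There is a model of ZF in which UL is false and $K_\fD$ is true for every $\fD$ with $(*)_\fD$.
\end{theorem}

The hard half of this theorem says nothing about approximate solutions. For instance, does UL follow if graphs with $3$-colorable finite subgraphs can merely be colored with $100$ colors? Bodor \cite{Bodor} proved that $K_{K_3,K_5}$ implies UL. Tardif \cite[Section 5]{Tardif} asks the same for every $K_{K_3,K_n}$, and records the problem as open for $n\geq6$.

Our main theorem extends both halves of Theorem \ref{t:ktv} to templates. It uses a sequence of conditions $(L_1),(L_2),\dots$ on polymorphisms, defined in Subsection \ref{ss:loop}. The first one asks for the loop identity of every aperiodic digraph, and $(L_d)$ asks for it in $d$ directions at once.

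\begin{theorem}\label{t:main}\leavevmode
\begin{enumerate}
\item\label{i:hard} (ZF) If a template $(\fD,\fE)$ violates $(L_1)$, then $K_{\fD,\fE}$ is equivalent to UL. This applies to every template without a Siggers polymorphism.
\item\label{i:easy} There is a model of ZF in which UL fails and $K_{\fD,\fE}$ holds for every template that satisfies $(L_d)$ for all $d$. This applies to every template solved by the BLP+AIP algorithm.
\end{enumerate}
\end{theorem}

When $\fD=\fE$, each $(L_d)$ is equivalent to $(*)_\fD$, so Theorem \ref{t:ktv} is a special case. Part \eqref{i:hard} also contains Bodor's theorem that templates without an Ol\v{s}\'ak polymorphism yield UL. His theorem stops at five colors because $(K_3,K_6)$ has such a polymorphism. For graphs we now get the whole range.

\begin{corollary}\label{c:graphs}
Let $(\fD,\fE)$ be a template consisting of undirected graphs. If $\fD$ is not bipartite and $\fE$ has no loop, then $K_{\fD,\fE}$ is equivalent to UL over ZF. Otherwise it is strictly weaker. In particular, $K_{K_k,K_n}\iff\mathrm{UL}$ for all $3\leq k\leq n$.
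\end{corollary}

One would like a criterion as simple as $(*)_\fD$, which can be checked in finite time, for all templates. We prove that there is none.

\begin{theorem}\label{t:limits}\leavevmode
\begin{enumerate}
\item There is a template with no cyclic polymorphism of any prime arity $p\geq5$ whose principle is strictly weaker than UL.
\item There is a template with cyclic polymorphisms of all prime arities whose principle is equivalent to UL.
\item It is undecidable, given a template, whether ZF proves $K_{\fD,\fE}\iff\mathrm{UL}$.
\end{enumerate}
\end{theorem}

A characterization by an infinite list of identities remains possible, and we do not obtain one: Theorem \ref{t:main} does not cover the templates that satisfy $(L_1)$ but violate a later $(L_d)$.

For the independence statements, including (3) above, we work over a countable transitive model of ZFC.

\medskip
\noindent{\sc Roadmap.} Section \ref{s:context} reviews earlier work, introduces the conditions $(L_d)$, derives the special cases mentioned above, and explains the two main arguments. These are carried out in Sections \ref{s:hard} and \ref{s:easy}. Theorem \ref{t:limits} is proved in Section \ref{s:limits}, and Section \ref{s:open} contains two questions.

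\section{Context and proof overview}\label{s:context}

\subsection{Compactness and promise problems}
L\"auchli \cite{Lauchli} proved that $K_{K_3}$ implies UL. The principles $K_\fD$ for general $\fD$ were studied by Rorabaugh, Tardif and Wehlau \cite{RTW} and in \cite{KTV}. Those provable in ZF are now known to be the ones of width one \cite{RTW,Tardif,Li}, and several intermediate ones are separated in \cite{Li}. The principles $K_{\fD,\fE}$ for general templates were introduced by Bodor \cite{Bodor}.

Their finite counterparts are promise CSPs; see \cite{BBKO}. Recent preprints of Fei, Minzer and Wang \cite{FMW} and of OpenAI \cite{OAI} give NP-hardness of coloring $3$-colorable graphs with any fixed number of colors. NP-hardness is not known to imply equivalence with UL (this is asked in \cite{Bodor}), and we use no result of these two preprints.

\subsection{Loop polymorphisms}\label{ss:loop}
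A \emph{polymorphism} of $(\fD,\fE)$ is a homomorphism $\fD^Z\to\fE$, where $Z$ is a finite nonempty set. It is \emph{cyclic} if $Z=\Z_n$, $n\geq2$, and it is invariant under the shift of coordinates.

Let $H$ be a finite digraph with vertex set $V$ and arc set $A$. Let $\partial^-,\partial^+:A\to V$ give the tail and the head of an arc. For $k<d$, let
\[
\partial_k^{\pm}:A^d\to A^k\times V\times A^{d-k-1}
\]
apply $\partial^\pm$ in coordinate $k$. We call $H$ \emph{aperiodic} if some vertex lies on directed closed walks of all sufficiently large lengths. Two coprime lengths are enough for this.

\begin{definition}
A \emph{$d$-fold $H$-loop polymorphism} is a polymorphism $f:\fD^{A^d}\to\fE$ such that
\[
f(x\circ\partial_k^-)=f(x\circ\partial_k^+)
\]
for all $k<d$ and all $x:A^k\times V\times A^{d-k-1}\to D$. A template satisfies $(L_d)$ if it has a $d$-fold $H$-loop polymorphism for every aperiodic $H$.
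\end{definition}

For $d=1$ these identities are the loop conditions of Ol\v{s}\'ak \cite{Olsak}. The case $H=K_3$ is the \emph{Siggers identity} $f(x,y,x,z,y,z)=f(y,x,z,x,z,y)$. Thus $(L_1)$ implies that there is a Siggers polymorphism.

As another example, take the vertex set $\{0,1\}^2$, with an arc $(a,b)\to(b,c)$ for each of the six nonconstant triples $(a,b,c)$. The vertex $(0,1)$ lies on closed walks of lengths $2$ and $3$. The loop identity of this digraph implies that the three coordinates of the triple induce the same binary operation from $f$, which is the definition of an Ol\v{s}\'ak polymorphism. Hence Theorem \ref{t:main}\eqref{i:hard} contains Bodor's theorem.

A polymorphism of arity $2n+1$ is \emph{$2$-block symmetric} if its coordinates split into blocks of sizes $n$ and $n+1$ so that it is invariant under all permutations preserving the blocks. By \cite{BGWZ}, the BLP+AIP algorithm solves a template exactly when there are such polymorphisms of all odd arities.

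\begin{proposition}\label{p:examples}
Each of the following implies $(L_d)$ for all $d$:
\begin{enumerate}
\item $\fD=\fE$ and $(*)_\fD$ holds;
\item $(\fD,\fE)$ has $2$-block symmetric polymorphisms of all odd arities.
\end{enumerate}
\end{proposition}

\begin{proof}
A homomorphism $H'\to H$ turns a $d$-fold $H'$-loop polymorphism into a $d$-fold $H$-loop polymorphism, by substitution of variables. All long enough directed cycles map to a given aperiodic $H$.

In case (1), let $H'$ be a directed cycle of large prime length $p$, and let $\phi$ be cyclic of arity $p$. Compose $\phi$ with itself along the full $p$-ary tree of depth $d$. The result has its coordinates indexed by $\Z_p^d$ and is invariant under the shift in each direction.

In case (2), let $H'$ be the disjoint union of directed cycles of lengths $n$ and $n+1$, with arc set $A'$. Split $(A')^d$ according to the parity of the number of entries in the shorter cycle. The sizes of the two blocks differ by $((n+1)-n)^d=1$. The maps $\partial_k^-$ and $\partial_k^+$ differ by a permutation of $(A')^d$ preserving the blocks, so a $2$-block symmetric polymorphism works.
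\end{proof}

A single finite structure has a Siggers polymorphism if and only if $(*)_\fD$ holds \cite{Siggers,BK}. So for $\fD=\fE$ every $(L_d)$ is indeed equivalent to $(*)_\fD$.

\begin{proof}[Proof of Corollary \ref{c:graphs} from Theorem \ref{t:main}]
A nonbipartite graph $\fD$ is an aperiodic digraph. If $f$ is a $1$-fold $\fD$-loop polymorphism, then $f(\partial^-)$ and $f(\partial^+)$ are both equal and adjacent. So $(L_1)$ fails if $\fE$ is loopless. In the remaining cases $K_{\fD,\fE}$ is either trivial or a consequence of $K_{K_2}$, which holds in the model of Theorem \ref{t:main}\eqref{i:easy}.
\end{proof}

\subsection{Hard promises}\label{ss:hard}
We work in ZF. If UL fails, then there is a Boolean algebra $\B$, with $0\neq1$, that has no ultrafilter. A \emph{partition} is a finite set of pairwise disjoint nonzero elements of $\B$, called \emph{cells}, whose join is $1$.

For a set $Z$, let $Z[\B]$ be the set of $Z$-valued \emph{step functions}. These are maps from a partition to $Z$, two maps being identified if they agree on a common refinement. Operations and relations on $Z$ extend to $Z[\B]$ cell by cell. In particular, we obtain a structure $\fD[\B]$. It is finitely solvable, since finitely many step functions can be evaluated at one cell of a common partition.

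\begin{theorem}[ZF]\label{t:chromatic}
If $\B$ has no ultrafilter and $H$ is aperiodic, then the digraph $H[\B]$ has no proper coloring with finitely many colors.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}\eqref{i:hard} from Theorem \ref{t:chromatic}]
Assume $K_{\fD,\fE}$, let $\B$ have no ultrafilter, and take a homomorphism $h:\fD[\B]\to\fE$. For finite $Z$ and $\theta\in Z[\B]$, the map $f_\theta(x)=h(x\circ\theta)$ is a polymorphism $\fD^Z\to\fE$.

Given an aperiodic $H=(V,A)$, color $\theta\in V[\B]$ by $f_\theta$. Some arc is monochromatic. It has the form $(\partial^-\circ\zeta,\partial^+\circ\zeta)$ with $\zeta\in A[\B]$, and then $f_\zeta$ is a $1$-fold $H$-loop polymorphism. Thus $(L_1)$ holds.
\end{proof}

To prove Theorem \ref{t:chromatic}, we turn a coloring into a Lipschitz map on circle-valued step functions. On weighted sums of random step functions, such a map essentially depends on boundedly many cells. The absence of ultrafilters lets us keep apart the cells that matter for different sums, and this contradicts a theorem of Borsuk--Ulam type.

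We claim no originality for the idea of combining circle-valued functions, Austin's junta theorem and weighted sums over a chain of layers, which, to our recollection, underlies \cite{OAI}. The way we use the absence of ultrafilters is in the spirit of Barto and Kozik \cite{BKgap} and Bodor \cite{Bodor}. Equivariant topology and arc digraphs were applied to promise colorings in \cite{KOWZ}.

\subsection{Easy promises}
The model of \cite{KTV} comes from rotations of finite cycles, and a solution is made symmetric by applying a cyclic polymorphism to its rotated copies. We keep the plan of averaging a solution that exists outside the model. Cyclic polymorphisms need not exist, however, so we use translations of $\Z$ instead of rotations.

Gallai's theorem provides a grid on which the constraints are insensitive to small errors, and on such a grid a loop polymorphism can do the averaging. Passing to the grid changes the instance. We therefore choose the forcing in advance, by means of a minimal idempotent, so that every such change can be undone. This resembles Hamana's construction of injective envelopes \cite{Hamana}. We also use extreme amenability, whose connection with UL is due to Blass \cite{Blass}.

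\section{Hard promises are hard}\label{s:hard}

In this section we prove Theorem \ref{t:chromatic}. We work in ZF, and $\B$ has no ultrafilter. We write $[r]=\{1,\dots,r\}$.

\subsection{Separating lists of cells}
Let $\fJ$ be a set of pairs $(P,u)$, where $P$ is a partition and $u\in\B$. Call $\fJ$ \emph{cofinal} if every partition is refined by some $P$ with $(P,u)\in\fJ$. For $y\in\B$, put $\fJ_y=\{(P,u)\in\fJ:u\wedge y=0\}$.

\begin{lemma}\label{l:avoid}
Suppose that $\fJ$ is cofinal and that $u$ is a join of at most $\ell$ cells of $P$ whenever $(P,u)\in\fJ$. Then for every $n$ there is a partition $Q$ such that $\fJ_y$ is cofinal for every join $y$ of at most $n$ cells of $Q$.
\end{lemma}

\begin{proof}
First let $n=1$. Call $y$ \emph{small} if $\fJ_y$ is cofinal. Anything below a small element is small.

Among any $\ell+1$ pairwise disjoint elements $y_j$, one is small. Indeed, otherwise every $(P,u)\in\fJ$ with $P$ sufficiently fine has $u\wedge y_j\neq0$ for all $j$. But for sufficiently fine $P$, each cell meets at most one $y_j$.

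Suppose that the small elements generate a proper ideal. The quotient of $\B$ by this ideal has no $\ell+1$ disjoint nonzero elements, so it has an atom. This gives an ultrafilter on $\B$, a contradiction. Hence $1$ is a finite join of small elements, and there is a partition into small cells.

Now let $Q$ work for $n$. Apply the first case to each of the finitely many families $\fJ_y$, where $y$ is a join of at most $n$ cells of $Q$. A common refinement of $Q$ and the resulting partitions works for $n+1$.
\end{proof}

A \emph{chain} is a nonempty finite sequence $\bP=(P_1,P_2,\dots)$ of partitions, each refining the previous one. For a nonempty set $S$ of indices, $\bP_S$ is the corresponding subchain.

\begin{lemma}\label{l:align}
Suppose that each chain $\bP$ of length at most $r$ is assigned a set $J(\bP)$ of at most $\ell$ cells of its terms. Then there are a chain $\bP=(P_1,\dots,P_r)$ and a step function $\lambda:P_1\to[r]$ such that, for every nonempty $S\subseteq[r]$, the value of $\lambda$ on each member of $J(\bP_S)$ lies in $S$.
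\end{lemma}

\begin{proof}
Let $R$ be large in terms of $r$ and $\ell$, and put $n=2^R\ell$. All subchains to which $J$ is applied below have length at most $r$. We first find a chain $\bP$ of length $R$ such that
\begin{equation}\label{e:sep}
\begin{gathered}
\text{if $\max S<\min S'$, then no cell of $P_1$ lies above both}\\
\text{a member of $J(\bP_S)$ and a member of $J(\bP_{S'})$.}
\end{gathered}
\end{equation}

We define $j$-trees and partitions $Q_j$ by recursion on $j\leq R$. A $1$-tree is a single partition, its root. Suppose that $j$-trees have been defined, that every partition is the root of one, and that they have boundedly many branches, all of which are chains.

For a $j$-tree $\tau$, let $u(\tau)$ be the join of the cells of its root that lie above a member of $J(\mathbf Q)$ for some subchain $\mathbf Q$ of a branch. The number of these cells is bounded. Let $Q_j$ be given by Lemma \ref{l:avoid} for $n$ and the family of all pairs $(\text{root of }\tau,u(\tau))$.

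A $(j+1)$-tree consists of a root $P$ and, for each join $y$ of at most $n$ cells of $Q_j$, a $j$-tree $\tau_y$ whose root refines $P$ and which has $u(\tau_y)\wedge y=0$. The three assumptions then hold for $j+1$. Only finitely many choices are needed to build such a tree over a given root.

Let $P_1$ refine all the $Q_j$, and take an $R$-tree with root $P_1$. We follow a branch. Having reached $P_j$, where $j<R$, let $y$ be the join of the cells of $Q_{R-j}$ lying above a member of some $J(\bP_S)$ with $S\subseteq[j]$. Move to the root of the subtree $\tau_y$. For $\min S'>j$, all members of $J(\bP_{S'})$ will be disjoint from $y$. This proves \eqref{e:sep}.

Next, enumerate each $J(\bP_S)$, and let $y_{S,a}$ be the cell of $P_1$ above its $a$th member. Color each $Z\subseteq[R]$ of size at most $2r$ by the numbers $|J(\bP_S)|$ and the equalities $y_{S,a}=y_{S',a'}$ that hold for $S,S'\subseteq Z$. Here subsets of $Z$ are described by the ranks of their elements in $Z$. By Ramsey's theorem, there is a set of size $2r$ on which the color of a subset depends only on its size. Rename this set $[2r]$, and let $O$ be the set of its odd elements.

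Fix a nonempty $S\subseteq O$ and an index $a$. For $j\in S$, let $S^j$ be obtained by replacing $j$ with $j+1$. We claim that $y_{S^j,a}\neq y_{S,a}$ for some $j\in S$. Otherwise, by homogeneity, moving one element of any $|S|$-element subset of $[2r]$ without changing its rank does not change the $a$th cell. Such moves lead from the first $|S|$ elements to the last $|S|$ elements, contradicting \eqref{e:sep}.

Take such a $j$, and suppose that $y_{S',a'}=y_{S,a}$ with $S'\subseteq O$. If $j\notin S'$, then $(S,S')$ and $(S^j,S')$ have the same order pattern. Then $y_{S^j,a}=y_{S',a'}=y_{S,a}$, which is false. So $j\in S'$.

Thus, for every cell $y$ of the original $P_1$, the sets $S\subseteq O$ for which $y$ is one of the $y_{S,a}$ have a common element of $O$. Let $\lambda(y)$ be the least one. The subchain $\bP_O$, reindexed by $[r]$, is as required.
\end{proof}

\subsection{Rotations of the circle}
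All finite-dimensional spaces carry the maximum norm. We use two published results.

\begin{theorem}[Austin {\cite[Theorem 1.1]{Austin}}]\label{t:austin}
For all $r,\delta>0$ there is $\ell$ with the following property. For every $N$ and every $r$-Lipschitz $g:[0,1]^N\to\R$, there is $J\subseteq[N]$ with $|J|\leq\ell$ and $\|g-\mathbb E_Jg\|_1<\delta$. Here $\mathbb E_J$ integrates out the coordinates outside $J$.
\end{theorem}

\begin{theorem}[Dold \cite{Dold}]\label{t:dold}
For $p$ prime, there is no equivariant continuous map from an $n$-connected finite $\Z_p$-complex to a free finite $\Z_p$-complex of dimension at most $n$.
\end{theorem}

Both theorems hold in ZF, by Shoenfield absoluteness. We will only integrate piecewise continuous functions on cubes, so the Riemann integral suffices.

To avoid choice, we need the set of coordinates in Theorem \ref{t:austin} to be canonical. Let $\ell_0\geq1$ be the bound for the error $\delta/2$, and put
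\[
J(g)=\{i:\|g-\mathbb E_{[N]\setminus\{i\}}g\|_1\geq\delta/(2\ell_0)\}.
\]
If $J_0$ is a set given by the theorem for the error $\delta/2$, then $\|g-\mathbb E_{J_0\cap J(g)}g\|_1<\delta$ by the triangle inequality. Moreover, $J(g)$ is contained in any set given by the theorem for the error $\delta/(4\ell_0)$. So $g$ is $\delta$-close in $L^1$ to a function of the coordinates in $J(g)$, and $|J(g)|$ is bounded in terms of $r$ and $\delta$. The definition of $J(g)$ does not use an ordering of the coordinates.

Let $\T=\R/\Z$. For a prime $p$, let $\mathcal R_p$ be the digraph on $\T$ in which $x\to x'$ if $x'-x\in[\frac1{2p},\frac3{2p}]$ modulo $1$.

\begin{proposition}\label{p:circle}
$\mathcal R_p[\B]$ has no proper coloring with finitely many colors.
\end{proposition}

\begin{proof}
Suppose that $C_1,\dots,C_k$ are the nonempty classes of such a coloring. Give $\T[\B]$ the supremum metric, and consider the $1$-Lipschitz map
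\[
F:\T[\B]\to\R^k,\qquad F(\theta)=(\operatorname{dist}(\theta,C_i))_{i\leq k}.
\]
Put $\eta=1/(2p)$. Every point within $\eta$ of $\theta+1/p$ is an out-neighbor of $\theta$. Looking at the class of $\theta$, we get
\begin{equation}\label{e:move}
|F(\theta+1/p)-F(\theta)|\geq\eta.
\end{equation}
Let $r=(p-1)k+1$. Choose an integer $m$ and then $\delta>0$ with
\[
r/m<\eta/8,\qquad 2k\delta(m+1)^rp^{2r}<\eta/8.
\]

For a chain $\mathbf Q$ of length $n\leq r$ and $t\in\{\frac1m,\frac2m,\dots,1\}^n$, define
\[
g_{\mathbf Q,t}(x)=F\Big(\sum_{j\leq n}t_jx_j \bmod 1\Big),\qquad x\in\prod_{j\leq n}[0,1]^{Q_j}.
\]
This map is $r$-Lipschitz. Let $J(\mathbf Q)$ consist of the cells that index a coordinate in $J(g)$, where $g$ is one of the $k$ components of one of the maps $g_{\mathbf Q,t}$. The size of $J(\mathbf Q)$ is bounded independently of $\mathbf Q$. Take $\bP$ and $\lambda$ from Lemma \ref{l:align}.

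Let $\Delta=\{t\in[0,1]^r:\max_jt_j=1\}$. For $\sigma\in\Z_p^r$, let $\varphi_\sigma\in\T[\B]$ have the value $\sigma_{\lambda(y)}/p$ on each cell $y$ of $P_1$. Pick $x\in\prod_{j\leq r}[0,1]^{P_j}$ uniformly at random, and set
\[
G(t,\sigma)=F\Big(\varphi_\sigma+\sum_{j\leq r}t_jx_j\Big),\qquad(t,\sigma)\in\Delta\times\Z_p^r.
\]

Suppose that $t\in\Delta\cap\frac1m\Z^r$ has support $S$, and that $\sigma$ and $\sigma'$ agree on $S$. Fix $j$ with $t_j=1$. Let $x^\sigma$ be obtained from $(x_i)_{i\in S}$ by replacing $x_j$ with the fractional part of $x_j+\varphi_\sigma$. Then $x^\sigma$ is uniformly distributed, and $G(t,\sigma)=g_{\bP_S,t|_S}(x^\sigma)$. By the choice of $\lambda$, the points $x^\sigma$ and $x^{\sigma'}$ agree in all coordinates indexed by cells in $J(\bP_S)$. Hence
\[
\mathbb E\,|G(t,\sigma)-G(t,\sigma')|\leq2k\delta.
\]
Summing over all such triples $(t,\sigma,\sigma')$, we can fix $x$ for which all these differences are less than $\eta/8$.

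Rounding an arbitrary $t\in\Delta$ down to $\frac1m\Z^r$ changes $G$ by at most $r/m$. Therefore, for all $t\in\Delta$,
\begin{equation}\label{e:close}
|G(t,\sigma)-G(t,\sigma')|<3\eta/8\quad\text{if $\sigma_j=\sigma'_j$ whenever $t_j\geq1/m$}.
\end{equation}
Let $\widehat G(t,\sigma)$ be the expectation of $G(t,\sigma')$, where, independently for each $j$, we take $\sigma'_j=\sigma_j$ with probability $\min(1,mt_j)$ and $\sigma'_j=0$ otherwise.

The map $\widehat G$ is continuous and does not depend on $\sigma_j$ when $t_j=0$. So it is a map on the join of $r$ copies of $\Z_p$. This is an $(r-2)$-connected complex, on which $\Z_p$ acts by adding $\mathbf1=(1,\dots,1)$ to $\sigma$. By \eqref{e:move} and \eqref{e:close},
\[
|\widehat G(t,\sigma+\mathbf1)-\widehat G(t,\sigma)|\geq\eta/4.
\]
Thus the tuple $(\widehat G(t,\sigma+a\mathbf1))_{a\in\Z_p}$ is never constant. Subtracting its mean and normalizing, we obtain an equivariant map from the join to the unit sphere of $\{v\in(\R^k)^{\Z_p}:\sum_av_a=0\}$. This sphere has dimension $r-2$, and the cyclic shift acts freely on it because $p$ is prime. This contradicts Theorem \ref{t:dold}.
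\end{proof}

\subsection{Aperiodic digraphs}

\begin{proof}[Proof of Theorem \ref{t:chromatic}]
Fix a vertex $v$ of $H$ and $n_0\geq1$ such that there is a closed walk $w_n$ at $v$ of each length $n\geq n_0$. Take a prime $p\geq3n_0$.

Given a walk $x_0,x_1,\dots$ in $\mathcal R_p$, lift it to $\R$ with increments in $[\frac1{2p},\frac3{2p}]$. Mark the index $j$ if the integer part increases from $j-1$ to $j$. Any $2p$ consecutive steps contain a mark. Consecutive marks differ by more than $2p/3-1\geq n_0$.

For a walk $x_0,\dots,x_{4p}$, let $j\leq2p<j'$ be consecutive marks. Define $\psi(x_0,\dots,x_{4p})$ to be the vertex reached by $w_{j'-j}$ after $2p-j$ steps. Then, for every walk with one more step, there is an arc
\[
\psi(x_0,\dots,x_{4p})\to\psi(x_1,\dots,x_{4p+1})\quad\text{in }H.
\]

Call a coloring of the $n$-step walks in $\mathcal R_p[\B]$ \emph{proper} if the initial and final $n$-step parts of every $(n+1)$-step walk have different colors. Applying $\psi$ cell by cell, we turn a finite proper coloring of $H[\B]$ into a finite proper coloring of the $4p$-step walks.

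Given a finite proper coloring of the $n$-step walks, color each $(n-1)$-step walk by the set of colors of the $n$-step walks that begin with it. This coloring is again proper: the color of an $n$-step walk belongs to the set of its initial part, but not to the set of its final part. Descending to $n=0$ contradicts Proposition \ref{p:circle}.
\end{proof}

\section{Easy promises are easy}\label{s:easy}

We now prove Theorem \ref{t:main}\eqref{i:easy}. All constructions take place in a ground model $\mathsf M$ of ZFC. Fix an irrational $\alpha$, and let $\|\cdot\|$ denote the distance to the nearest integer.

\subsection{Substitutions}
Let $I=\omega\times\Q$. The \emph{sort} of $i\in I$ is its first coordinate, denoted $k(i)$. The group $\Gamma=\operatorname{Aut}(\Q,<)^\omega$ acts on $I$, with one factor for each sort. For finite $W\subset I$, let $\fix(W)$ be the pointwise stabilizer of $W$. These subgroups form a neighborhood basis of the identity.

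Every continuous action of $\Gamma$ on a nonempty compact Hausdorff space has a fixed point. Indeed, $\operatorname{Aut}(\Q,<)$ has this property by Pestov's theorem \cite{Pestov}, and the property passes to products (see \cite{KPT}).

Let $T=(2^\omega\times\Z)^I$, with the action $(gt)_{gi}=t_i$. We write $t_i=(r_i,m_i)$, and call $r_i$ a \emph{label} and $m_i$ a \emph{position}. For finite $W\subset I$, write $t\sim_Wt'$ if, for $i\in W$, the labels $r_i,r_i'$ agree and the difference $m_i-m'_i$ depends only on the sort of $i$. Let $\fA_W$ be the Boolean algebra of all $\sim_W$-invariant subsets of $T$, and let $\fA=\bigcup_W\fA_W$. This algebra contains the sets
\begin{gather*}
\Bit_{i,n}=\{t:r_i(n)=1\},\qquad \Eq_{ij}=\{t:r_i=r_j\}\quad(i\neq j),\\
\Adj_{ij}=\{t:\|\alpha(m_i-m_j)\|>1/3\}\quad(k(i)=k(j)).
\end{gather*}

\begin{definition}
A \emph{substitution} is a Boolean endomorphism of $\fA$ that maps each $\fA_W$ into itself, fixes each $\Bit_{i,n}$ and each $\Adj_{ij}$, and sends each $\Eq_{ij}$ to $\emptyset$. Let $\Sigma$ be the semigroup of substitutions that commute with $\Gamma$.
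\end{definition}

The next definition describes what a symmetric name for an instance will provide.

\begin{definition}
A \emph{system} for $(\fD,\fE)$ consists of the following.
\begin{itemize}
\item A $\Gamma$-set $\mathcal V$ of \emph{variables}, with finite sets $W_v\subset I$ such that $W_{gv}=gW_v$ and $\fix(W_v)$ fixes $v$.
\item A $\Gamma$-invariant set of \emph{constraints} $(U,R,v_1,\dots,v_n)$, where $U\in\fA$ and $R$ is an $n$-ary relation symbol or equality.
\end{itemize}
A \emph{$\fD$-solution} is a family of maps $y_v:T\to D$ such that $y_v(t)$ depends only on $t|_{W_v}$, and $(y_{v_j}(t))_{j\leq n}\in R^\fD$ for every constraint and every $t\in U$.
\end{definition}

No symmetry is required of a $\fD$-solution. The following proposition supplies it, at the price of a substitution.

\begin{proposition}\label{p:average}
Suppose that $(\fD,\fE)$ satisfies every $(L_d)$, and consider a system with a $\fD$-solution. Then there are $\Psi\in\Sigma$ and $\sim_{W_v}$-invariant maps $c_v:T\to E$ such that $c_{gv}(gt)=c_v(t)$ for all $g\in\Gamma$, and
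\[
(c_{v_j}(t))_{j\leq n}\in R^\fE\quad\text{for every constraint $(U,R,v_1,\dots,v_n)$ and }t\in\Psi(U).
\]
\end{proposition}

We first find the grid on which the averaging will take place.

\begin{lemma}\label{l:gallai}
Let $W$ be finite, $\chi$ a finite coloring of $\Z^W$, $L\geq1$ and $\varepsilon>0$. There are $a\in\Z^W$ and positive integers $s,Q,N$ with $N>L(Q+1)$ such that, for $q=sQ$, we have $\|\alpha q-\alpha\|<\varepsilon$, $\|\alpha a_i\|<\varepsilon$ for all $i$, and
\[
\chi(a+qm+se-sNe')=\chi(a+qm)
\]
for all $m,e\in\{0,\dots,L\}^W$ and $e'\in\{0,1\}^W$.
\end{lemma}

\begin{proof}
Gallai's theorem (see \cite{GRS}) gives, for each number of colors, an $n$ such that every coloring of $\{0,\dots,n\}^W$ is constant on a subset $x+s'\{0,\dots,L\}^W$ with $1\leq s'\leq n$.

Suppose that $\chi$ has $k$ colors, and let $n_0$ be this number for $k^{(L+1)^{|W|}}$ colors. Choose $b\geq1$ with $n_0\|\alpha b\|<\varepsilon/2$. Then choose a positive multiple $q$ of $b\,n_0!$ with $\|\alpha q-\alpha\|<\varepsilon$. Define
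\[
\chi'(x)=(\chi(x+qm))_{m\in\{0,\dots,L\}^W},\qquad
\chi''(x)=(\chi'(x+bu))_{u\in\{0,\dots,n_0\}^W}.
\]
Let $n_1$ be the Gallai number for the number of colors of $\chi''$. Choose a multiple $b'>2Lq$ of $q$ with $n_1\|\alpha b'\|<\varepsilon/2$.

Apply Gallai's theorem to $x\mapsto\chi''(-b'x)$. We get $a'$ with $\|\alpha a'_i\|<\varepsilon/2$ and a positive multiple $\Lambda$ of $b'$ such that $\chi''$ is constant on $a'-\Lambda\{0,1\}^W$. Next apply it to $u\mapsto\chi'(a'+bu)$ on $\{0,\dots,n_0\}^W$, obtaining $x$ and $s'$. Put $a=a'+bx$ and $s=bs'$. Then
\[
\chi'(a+se-\Lambda e')=\chi'(a+se)=\chi'(a).
\]
Since $s\mid q\mid\Lambda$ and $\Lambda>2Lq$, we can take $Q=q/s$ and $N=\Lambda/s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:average}]
Let $\Omega$ be the set of pairs $(\Psi,c)$ as in the statement, except that neither the substitution $\Psi$ nor $c$ is required to commute with $\Gamma$. It is a subset of $2^{\fA\times T}\times E^{\mathcal V\times T}$ defined by requirements that each involve finitely many coordinates, so it is compact.

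The natural action of $\Gamma$ on $\Omega$ is continuous. Indeed, on $\Omega$ the value of the coordinate $(U,t)$ with $U\in\fA_W$ is unchanged by $\fix(W)$, and that of $(v,t)$ is unchanged by $\fix(W_v)$. A fixed point is what we want, so it remains to show that $\Omega\neq\emptyset$.

By compactness, it suffices to meet finitely many requirements. They mention a finite family $\mathcal U\subset\fA$, finitely many variables, and a finite set $T_0\subset T$. Choose a finite $W$ containing all indices mentioned and the sets $W_v$ of these variables, with $\mathcal U\subset\fA_W$. Let all sorts in $W$ be less than $d$. Adding the same integer to all positions does not affect the requirements. So we may assume that the points of $T_0$ have their positions on $W$ in $\{0,\dots,L\}$, where $L\geq1$.

\emph{The substitution.} For $i\in W$ choose $\beta_i\in2^\omega$ vanishing at every $n$ for which $\Bit_{i,n}$ is mentioned. Do this so that, for each $t\in T_0$, the labels $r_i\oplus\beta_i$ ($i\in W$) are distinct. Here $\oplus$ is addition modulo $2$.

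For $x\in\Z^W$, let $\chi(x)$ record, for all $t\in T_0$ and $U\in\mathcal U$, whether the points with restriction $(r_i\oplus\beta_i,x_i)_{i\in W}$ belong to $U$. Apply Lemma \ref{l:gallai} with a small $\varepsilon$, and put
\[
\sigma(t)_i=(r_i\oplus\beta_i,\ a_i+qm_i),\qquad\Psi(U)=\sigma^{-1}(U),
\]
where $\beta_i$ and $a_i$ are zero outside $W$.

The map $\Psi$ is a Boolean endomorphism preserving every $\fA_{W'}$. It meets the given requirements on $\Bit$ and $\Eq$, by the choice of the $\beta_i$. On $T_0$, the map $\sigma$ changes $\alpha(m_i-m_j)$ by at most $(L+2)\varepsilon$ modulo $1$. Since $\|\alpha n\|\neq1/3$ for all integers $n$, the requirements on $\Adj$ are met if $\varepsilon$ is small enough.

\emph{The solution.} Consider the digraph on $\Z_N$ with steps $Q$ and $Q+1$. Any two of its vertices are joined by walks of every length at least $N$. Let $H$ have the $(L-1)$-step walks as vertices and the $L$-step walks as arcs, each going from its initial part to its final part. Then $H$ is aperiodic. Let $A$ be its arc set, and let $f$ be a $d$-fold $H$-loop polymorphism.

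Represent the terms of an arc $(z_0,\dots,z_L)$ by integers in $\{0,\dots,N-1\}$. Since $N>L(Q+1)$, for each $m\leq L$ we have
\begin{equation}\label{e:walk}
sz_m=sz_0+qm+se-sNe'\quad\text{with }0\leq e\leq L,\ e'\in\{0,1\}.
\end{equation}
Let $y$ be the given $\fD$-solution. For $z=(z^0,\dots,z^{d-1})\in A^d$, and for any $t$ whose positions on $W_v$ lie in $\{0,\dots,L\}$, put
\[
y_v^z(t)=y_v\Big(\big(r_i\oplus\beta_i,\ a_i+sz^{k(i)}_{m_i}\big)_{i\in W_v}\Big),\qquad
c_v(t)=f\big((y^z_v(t))_{z\in A^d}\big).
\]

Consider one of the given constraints and a point $t\in T_0\cap\Psi(U)$. By \eqref{e:walk}, the vector $(a_i+sz^{k(i)}_{m_i})_{i\in W}$ has the form $a+qm+se-sNe'$ after $sz_0^k$ is subtracted from the positions of sort $k$, for each $k$. By Lemma \ref{l:gallai} and the $\sim_W$-invariance of $U$, the points with these positions and with labels $r_i\oplus\beta_i$ lie in $U$. So $(y^z_{v_j}(t))_j\in R^\fD$ for every $z$, and applying $f$ gives $(c_{v_j}(t))_j\in R^\fE$.

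Finally, we check the invariance of $c_v$ where it has been defined. It suffices to compare points $t,t'$ that differ on $W_v$ by adding $1$ to all positions of one sort $k$. In this case $y_v^z(t)$ does not use $z^k_L$, and $y_v^z(t')$ is obtained from it by replacing each $z^k_m$ with $z^k_{m+1}$. Thus there is a single function $x$ with $y_v^z(t)=x(\partial_k^-z)$ and $y_v^z(t')=x(\partial_k^+z)$. The loop identity gives $c_v(t)=c_v(t')$.
\end{proof}

\begin{lemma}\label{l:idempotent}
There is $\Phi\in\Sigma$ with $\Phi^2=\Phi$ such that for every $\Psi\in\Sigma$ there is $\Theta\in\Sigma$ with $\Theta\Psi\Phi=\Phi$.
\end{lemma}

\begin{proof}
Proposition \ref{p:average}, applied to the empty system over a one-element template, shows that $\Sigma\neq\emptyset$. The set $\Sigma$ is closed in $2^{\fA\times T}$, and each right multiplication $\Psi\mapsto\Psi\Psi'$ is continuous. Such a compact semigroup has a minimal left ideal, and this ideal contains an idempotent $\Phi$ (see \cite[Chapter 2]{HS}). The left ideal $\Sigma\Psi\Phi$ is contained in the minimal one, so it equals it and contains $\Phi$.
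\end{proof}

\subsection{The model}
Fix $\Phi$ as in Lemma \ref{l:idempotent}. Its image $\Phi(\fA)$ is a $\Gamma$-invariant algebra of subsets of $T$ containing all $\Bit_{i,n}$ and $\Adj_{ij}$. We force with its nonempty members, ordered by inclusion. Two conditions are compatible exactly when they intersect.

Let $G$ be generic. Let $\mathsf N\subseteq\mathsf M[G]$ be the symmetric extension given by $\Gamma$ and the filter generated by the groups $\fix(W)$. It is a model of ZF \cite[Chapter 15]{Jech}. We say that $W$ \emph{supports} a name if $\fix(W)$ fixes it.

\begin{lemma}\label{l:truth}
If $W$ supports all names in a formula $\phi$, then there is a unique $\tv\phi\in\Phi(\fA)$ such that a condition forces $\phi$ exactly when it is contained in $\tv\phi$. Moreover, $\tv\phi\in\fA_W$.
\end{lemma}

\begin{proof}
Let $Z\in\fA_W$ be the $\sim_W$-saturation of the union of all conditions forcing $\phi$. We claim that $Z$ is disjoint from every condition $U'$ forcing $\neg\phi$.

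Otherwise there are $U\Vdash\phi$, $t\in U$ and $t'\in U'$ with $t\sim_Wt'$. Take $W'\supseteq W$ with $U,U'\in\fA_{W'}$, and $g\in\fix(W)$ with $W'\cap gW'=W$. After translating its positions sort by sort, we may assume that $t'$ agrees with $t$ on $W$. A point agreeing with $t$ on $W'$ and with $gt'$ on $gW'$ then lies in $U\cap gU'$. But $gU'\Vdash\neg\phi$ by the Symmetry Lemma, a contradiction.

Since $\Phi$ fixes all conditions, $\Phi(Z)$ contains every condition forcing $\phi$ and is disjoint from every condition forcing $\neg\phi$. So $\tv\phi=\Phi(Z)$ works. Uniqueness is clear.
\end{proof}

By uniqueness, $g\tv{\phi(\dot x)}=\tv{\phi(g\dot x)}$ for $g\in\Gamma$.

\begin{proposition}\label{p:fails}
UL fails in $\mathsf N$.
\end{proposition}

\begin{proof}
Let $\dot\rho_i$ be the canonical name for $\rho_i=\{n:\Bit_{i,n}\in G\}$, so that $g\dot\rho_i=\dot\rho_{gi}$. These reals are distinct. Indeed, a condition $U$ forcing $\dot\rho_i=\dot\rho_j$ with $i\neq j$ would be contained in $\Eq_{ij}$, and then $U=\Phi(U)=\emptyset$.

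Join $\rho_i$ and $\rho_j$ if $k(i)=k(j)$ and $\Adj_{ij}\in G$. This graph has a $\Gamma$-invariant name and belongs to $\mathsf N$. For finitely many of its edges, the corresponding sets $\Adj_{ij}$ have a common point $t$. Coloring $\rho_i$ by the third of the circle that contains $\alpha m_i$ shows that all finite subgraphs are $3$-colorable.

Suppose that a name $\dot c$ with support $W$ gives a proper $3$-coloring of the whole graph. Put $U=\tv{\dot c\text{ is a proper $3$-coloring}}$, a nonempty member of $\fA_W$. Take distinct $i,j$ of a common sort that does not occur in $W$. We can choose $t\in U\cap\Adj_{ij}$ with $r_i=r_j$. For some color $b$ we have $t\in\tv{\dot c(\dot\rho_i)=b}$.

Take $g\in\fix(W)$ with $gi=j$. Then $gt\sim_{W\cup\{j\}}t$, because the labels agree and $j$ is the only index of its sort in $W\cup\{j\}$. Hence also $t\in\tv{\dot c(\dot\rho_j)=b}$. The intersection of these two sets with $U\cap\Adj_{ij}$ is therefore a condition, and it forces a contradiction. So $K_{K_3}$ fails in $\mathsf N$, and with it UL.
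\end{proof}

\begin{proposition}\label{p:holds}
If $(\fD,\fE)$ satisfies every $(L_d)$, then $K_{\fD,\fE}$ holds in $\mathsf N$.
\end{proposition}

\begin{proof}
Let $\fX\in\mathsf N$ be finitely solvable. This property is absolute between $\mathsf N$ and $\mathsf M[G]$. Fix a hereditarily symmetric name $\dot\fX_0$ for $\fX$. Fix also a $\Gamma$-invariant set $\mathcal N\in\mathsf M$ of hereditarily symmetric names that contains a name for each element of $X$.

We define a system. Its variables are the triples $v=(\dot\fX,\dot x,W_v)$, where $\dot\fX\in\Gamma\dot\fX_0$, $\dot x\in\mathcal N$, and $W_v$ supports both names. For variables $v_j=(\dot\fX,\dot x_j,W_{v_j})$ with the same first entry, and for each $R$, include the constraint with
\[
U=\tv{\dot\fX\text{ is finitely solvable and }(\dot x_1,\dots,\dot x_n)\in R^{\dot\fX}}.
\]
Here equality is interpreted as the diagonal of the universe of $\dot\fX$.

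We claim that the system has a $\fD$-solution. By compactness, it suffices to treat finitely many pairs $(\kappa,t)$, where $\kappa$ is a constraint and $t$ lies in its set $U_\kappa$. Let $W_\kappa$ be the union of the sets $W_v$ over the variables of $\kappa$, so that $U_\kappa\in\fA_{W_\kappa}$.

Consider the finitely many pairs $(i,t_i)$ with $i\in W_\kappa$ that arise. Map them into $I$ by an injection $\iota$ that preserves sorts and, within each sort, strict inequalities between first coordinates. For each $(\kappa,t)$ there is $g_{\kappa,t}\in\Gamma$ sending every $i\in W_\kappa$ to $\iota(i,t_i)$. A point that has the value $x$ at every index $\iota(i,x)$ belongs to all the sets $g_{\kappa,t}U_\kappa$.

The intersection of these sets is thus a condition. It forces that the translated relations hold in finitely solvable structures. So the translated variables can be given values in $D$ that satisfy all these relations. Let $y_v(t)$ be the value given to $g_{\kappa,t}v$. This variable depends only on $v$ and $t|_{W_v}$, which proves the claim.

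Take $\Psi$ and $c$ from Proposition \ref{p:average}, and $\Theta$ from Lemma \ref{l:idempotent}. For $b\in E$, put
\[
S_{v,b}=\Phi\Theta\big(c_v^{-1}(b)\big).
\]
For each $v$, these sets belong to $\Phi(\fA)$, are disjoint and cover $T$, so exactly one of them lies in $G$. Also $gS_{v,b}=S_{gv,b}$.

If $(U,R,v_1,\dots,v_n)$ is a constraint and $(b_1,\dots,b_n)\notin R^\fE$, then $\Psi(U)\cap\bigcap_jc_{v_j}^{-1}(b_j)=\emptyset$. Apply $\Phi\Theta$. Since $U=\Phi(U)$, we have $\Phi\Theta\Psi(U)=U$, and so
\begin{equation}\label{e:respect}
U\cap\bigcap_jS_{v_j,b_j}=\emptyset.
\end{equation}

The canonical name of the relation
\[
h=\{(\dot x^G,b):v=(\dot\fX_0,\dot x,W)\text{ is a variable and }S_{v,b}\in G\}
\]
is fixed by the stabilizer of $\dot\fX_0$, so $h\in\mathsf N$. By \eqref{e:respect} for equality, the restriction of $h$ to $X$ is a function. By \eqref{e:respect} for the other relations, it is a homomorphism $\fX\to\fE$.
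\end{proof}

Theorem \ref{t:main}\eqref{i:easy} follows from Propositions \ref{p:fails}, \ref{p:holds} and \ref{p:examples}.

\section{The boundary is undecidable}\label{s:limits}

In this section we prove Theorem \ref{t:limits}.

\subsection{Cyclic polymorphisms are not necessary}
Let $D=E=\{0,1\}$, with one binary and one ternary relation. The binary relation is $\neq$ in both structures. The ternary one is ``exactly one entry is $1$'' in $\fD$ and ``not all entries are equal'' in $\fE$.

Consider the operation that is $1$ exactly when $x_1-x_2+\dots+x_{2n+1}>0$. It is a polymorphism, because for either relation the alternating sums of the rows are integers adding up to $1$. It is $2$-block symmetric, so $K_{\fD,\fE}$ holds in $\mathsf N$.

To exclude cyclic polymorphisms, we argue as in \cite{Barto}. Suppose that $f$ is cyclic of prime arity $p\geq5$. Let $u(k)$ be its value on the indicator of an interval of length $k$ in $\Z_p$. Then $u(k)\neq u(p-k)$, and $u$ is not constant on any three numbers with sum $p$.

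It follows that $u$ differs on the two integers nearest to $p/3$. For any other $k$, the numbers $\lfloor(p-k)/2\rfloor$ and $\lceil(p-k)/2\rceil$ lie on the opposite side of $p/3$ and are closer to it. By induction on this distance, $u$ is constant on each side of $p/3$. Hence $u(\frac{p-1}2)=u(\frac{p+1}2)$, a contradiction. This proves part (1).

\subsection{Cyclic polymorphisms are not sufficient}
The other two parts use a common construction. Let $\fD$ have universe $\{0,1\}^2$ and all nonempty $4$-ary relations. We view an element of $D^Z$ as a pair of subsets of $Z$, and an element of $D[\B]$ as a pair of elements of $\B$.

Let $E$ be finite, and let $\mathcal F$ be a nonempty family of maps $f:D^Z\to E$, with $Z$ finite, nonempty and depending on $f$. Give $\fE$ the smallest relations that make all members of $\mathcal F$ polymorphisms. Then $(\fD,\fE)$ is a template, and every homomorphism $h:\fD[\B]\to\fE$ has the following property.
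\begin{itemize}
\item[$(\dagger)$] For any four pairs $(a_j,b_j)\in\B^2$ there are $f\in\mathcal F$ and a Boolean homomorphism $\pi$, from the subalgebra they generate to the power set of $Z$, such that $h(a_j,b_j)=f(\pi a_j,\pi b_j)$ for all $j$.
\end{itemize}
To see this, let $R\subseteq D^4$ be the set of values that the four step functions take jointly. The elements of $R$ correspond to the atoms of the subalgebra. The four values of $h$ form a tuple of $R^\fE$, so they come from some $f$ and a map $Z\to R$. That map induces $\pi$.

For part (2), let $E=\{\bot,\top,0,1\}$. For each prime $p$, the shift acts freely on the nonempty proper subsets $a$ of $\Z_p$. So we can pick points $x(a)\in\Z_p$ with $x(a+1)=x(a)+1$. Put
\[
f_p(\emptyset,b)=\bot,\qquad f_p(\Z_p,b)=\top,\qquad f_p(a,b)=1_b(x(a))\ \text{ otherwise}.
\]
These maps are cyclic. Let $\mathcal F$ consist of them.

Assume $K_{\fD,\fE}$, and take $h:\fD[\B]\to\fE$. Suppose first that $h(a,1)\in\{0,1\}$ for some $a$. Applying $(\dagger)$ with $(a,1)$ as one of the pairs shows that $b\mapsto h(a,b)$ is $\{0,1\}$-valued and preserves meets and complements. Otherwise, $(\dagger)$ shows that $a\mapsto h(a,1)$ is a Boolean homomorphism to $\{\bot,\top\}$. In both cases $\B$ has an ultrafilter. This proves part (2).

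\subsection{Tilings}
The following problem is undecidable \cite{Wang}: given a finite set $\mathcal T$ of Wang tiles and $\tau_0\in\mathcal T$, is there a tiling $\tau:\omega^2\to\mathcal T$ with $\tau(0,0)=\tau_0$? Larrauri \cite{Larrauri} used tilings to prove undecidability of algebraic properties of promise templates. We use them to control the strength of compactness.

For $a\subseteq[n]$, let $\rho(a)=\lfloor\log_{3/2}(n/|a|)\rfloor$, with $\rho(\emptyset)=0$. The \emph{size} of a pair $(a,b)$ is \emph{null} if $a=\emptyset$. Otherwise it is \emph{small}, \emph{middle} or \emph{big} according as $|a\cap b|/|a|$ is below $\frac13$, in $[\frac13,\frac23]$, or above $\frac23$. Apply the construction above to the maps
\[
f_n(a,b)=\big(\rho(a)\bmod3,\ \rho(b)\bmod3,\ \text{size of }(a,b)\big),\qquad n\geq1.
\]
This gives one fixed template $(\fD,\fE)$. We regard residues as elements of $\{0,1,2\}$.

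If $(a,x)$ has middle size, then $\rho(a\cap x)-\rho(a)\in\{1,2,3\}$. So, on passing from $a$ to $a\cap x$, the number $\lfloor\rho/3\rfloor$ stays the same if the residue increases, and grows by one otherwise.

Given $(\mathcal T,\tau_0)$, expand $\fD$ to $\fD'$ by the relations
\begin{align*}
O&=\{(1,1)\},\\
R_1&=\{((a,b),(a\wedge x,b),(a,x)):a,b,x\in\{0,1\}\},\\
R_2&=\{((a,b),(a,b\wedge x),(b,x)):a,b,x\in\{0,1\}\}.
\end{align*}
Let $\fE'$ have universe $E\times\mathcal T$, with the old relations ignoring the tile. In $\fE'$, the relation $O$ says that the tile is $\tau_0$. A triple $(u,u',w)$ always lies in $R_1$ if the size entry of $w$ is not middle. If it is middle, we require the following:
\begin{itemize}
\item if the first residue of $u'$ exceeds that of $u$, then their tiles are equal;
\item otherwise, the tile of $u'$ fits to the right of the tile of $u$.
\end{itemize}
Define $R_2$ in the same way, using the second residue and vertical fit. Since $f_1$ never gives middle size, $x\mapsto(f_1(x),\tau_0)$ is a homomorphism $\fD'\to\fE'$. Thus $(\fD',\fE')$ is a template, computable from $(\mathcal T,\tau_0)$.

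\begin{proposition}
If a tiling exists, then $K_{\fD',\fE'}$ holds in $\mathsf N$. If not, then ZF proves that $K_{\fD',\fE'}$ implies UL.
\end{proposition}

\begin{proof}
If $\tau$ is a tiling, then the maps
\[
(a,b)\mapsto\big(f_n(a,b),\ \tau(\lfloor\rho(a)/3\rfloor,\lfloor\rho(b)/3\rfloor)\big)
\]
are fully symmetric polymorphisms of all arities. Propositions \ref{p:examples} and \ref{p:holds} apply.

If there is no tiling, then for some $n$ the square $\{0,\dots,n\}^2$ cannot be tiled with $\tau_0$ in its corner, and ZF proves this finite fact. Suppose that $\B$ has no ultrafilter and that $h:\fD'[\B]\to\fE'$ is a homomorphism. By the size of a pair in $\B^2$ we mean the size entry of its image. Call $a$ \emph{live} if $(a,1)$ is not null. By $(\dagger)$, the element $1$ is live.

We claim that for every live $a$ there is an $x$ such that $(a,x)$ has middle size. Otherwise, $(\dagger)$ shows that $\{x:(a,x)\text{ is big}\}$ omits $0$ and contains exactly one of $x$ and $\neg x$ for each $x$. It is also closed under meets, since two sets of relative measure above $\frac23$ intersect in relative measure above $\frac13$. So it would be an ultrafilter, which proves the claim. By $(\dagger)$, the element $a\wedge x$ is then live as well.

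Starting from $a_0=1$, choose $a_{i+1}=a_i\wedge x_i$ for $i<3n$, with each $(a_i,x_i)$ of middle size. By $(\dagger)$, the two residues of $h(a_i,a_j)$ have the form $e_i,e_j$ for a single sequence $(e_i)$. Let $\nu(i)$ be the number of $l<i$ with $e_{l+1}\leq e_l$. A residue cannot increase three times in a row, so $\nu(3n)\geq n$.

The relations $R_1$ and $R_2$ show that the tile of $h(a_i,a_j)$ depends only on $(\nu(i),\nu(j))$, and that neighboring tiles fit. The relation $O$ puts $\tau_0$ in the corner. We have tiled the square, a contradiction.
\end{proof}

Since UL fails in $\mathsf N$, this completes the proof of Theorem \ref{t:limits}.

\section{Open problems}\label{s:open}

The template of Theorem \ref{t:limits}(2) satisfies $(L_1)$, since it has cyclic polymorphisms of arbitrarily large arities. So $(L_1)$ alone does not make a principle weaker than UL.

\begin{problem}
Is there a list of height-one identities that characterizes the templates whose principle is weaker than UL? Is there a single model of ZF without UL in which all these principles hold?
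\end{problem}

The question of \cite{KTV} about Dependent Choice is not settled by our construction, and it has a natural extension.

\begin{problem}
Can the model in Theorem \ref{t:main}\eqref{i:easy} be chosen to satisfy DC?
\end{problem}

\end{document}
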